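\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}{Observation}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\real}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\homo}{\mathsf{H}}
\newcommand{\lev}{\mathcal{L}}
\newcommand{\sublev}{\mathcal{SL}}
\newcommand{\bars}{\operatorname{Bar}}
\newcommand{\head}[1]{\par\vspace{0.1in}\noindent{\bf #1}\ }

\title{Height Persistence and Homology Generators in $\real^3$\\
from the Two Sides of a Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dey showed that, for a complex with $n$ simplices linearly embedded in
$\real^3$, the level set and sublevel set barcodes of a height function can be
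computed in $O(n\log n)$ time, and homology bases of total size $k$ in
$O(n\log n+k)$ time. His proof maintains and classifies the face boundaries of
a moving plane graph. Is this bookkeeping needed? We give a short proof
without it. Take a node for each side of each triangle, and join two sides when
they face each other at an edge. A parity argument shows that the
one-dimensional level set barcode can be read from the difference of two
zero-dimensional barcodes: that of this graph, and that of the same graph with
the two sides of every triangle joined. The same argument lets a union-find
sweep select a subgraph of the complex whose fundamental cycles are a basis of
the first homology group.
\end{abstract}

\section{Introduction}
The persistence of a piecewise linear function on a complex with $n$ simplices
can be computed in matrix multiplication time~\cite{MMS11}. Already in
$\real^4$, computing a Betti number is as hard as computing the rank of a sparse
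matrix~\cite{EP14}. Against this background, Dey~\cite{Dey19} proved that
height functions on complexes in $\real^3$ admit an $O(n\log n)$ time algorithm,
and that homology generators can be found within the same bound plus the size
of the output.

His algorithm sweeps a plane through the complex and stores the boundary cycles
of the faces of the level set in balanced trees. A case analysis keeps these
cycles labeled as primary or secondary while they contract, expand, split, and
merge. The events are recorded in a barcode graph, which is then augmented and
decomposed into bars. Generators come partly from this graph and partly from
the Reeb graph. We know of no other proof of the theorem.

In this paper we prove the theorem without representing any level set. By
Alexander duality, the cycles of a level set correspond to the bounded regions
of its complement. These regions are awkward to track because their boundaries
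can be nested, whereas the individual boundary components are described by a
graph that is fixed in advance. Passing from regions to boundary components
adds an error term. We show that this term is a direct summand whose barcode is
also easy to compute, so that it can be subtracted. No result of~\cite{Dey19}
is used. Besides sorting and union-find, the only subroutine is
zero-dimensional persistence of graphs~\cite{DHP23}. It takes the place of the
Reeb graph and pairing algorithms~\cite{Par13,AEHW06} called in~\cite{Dey19}.

Several ideas come from earlier work. The closest is that of Edelsbrunner and
Kerber~\cite{EK12}, who show that the diagram of a separating manifold splits
into the diagrams of the two parts it separates.
Proposition~\ref{split} is a combinatorial relative of their theorem that needs
no manifold. Kali\v{s}nik~\cite{Kal13} proved Alexander duality for level set
barcodes, and the exchange of open and closed ends in Proposition~\ref{flip} is
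an instance of the diamond principle of Carlsson and de Silva~\cite{CS10}.
Pairing the sides of triangles around edges is the void boundary reconstruction
of Dey, Hou, and Mandal~\cite{DHM20}. Dey and Hou~\cite{DH21} combine it with
duality to compute codimension-one zigzag persistence. In $\real^3$ this gives
$\homo_2$ for a filtration by subcomplexes, while we need $\homo_1$ of the level
sets. Union-find on the complement goes back to Delfinado and
Edelsbrunner~\cite{DE95}, who assume that the complement is triangulated.
Observation~\ref{rows} is the usual linear algebra behind tree--cotree
decompositions; see~\cite{EO20}. What we add is the computation of the barcode
by subtraction, and the rule for selecting edges in Section~\ref{sec:gen}.

\section{Background}
As in~\cite{Dey19}, coefficients are in $\Z_2$ and arithmetic on coordinates
takes constant time. A \emph{zigzag module} $V$ is a finite sequence of
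finite-dimensional vector spaces, with a linear map in one of the two
directions between consecutive spaces. It is a direct sum of interval modules,
and the multiset $\bars(V)$ of their intervals, called \emph{bars}, is
unique~\cite{CS10}. Hence $\bars(V\oplus V')=\bars(V)\sqcup\bars(V')$, and a
module has the same barcode as its dual.

Let $\K$ be a simplicial complex with $n$ simplices, linearly embedded in
$\real^3$. After an affine change of coordinates, the given height function is
the coordinate $z$. Let $a_1<\dots<a_m$ be the distinct heights of the
vertices, put $a_0=-\infty$ and $a_{m+1}=\infty$, and choose
$s_i\in(a_i,a_{i+1})$ for $0\le i\le m$. Several vertices may share a height,
and $\K$ need not be pure.

\subsection{Level set zigzag}
Write $\K_{2i}=|\K|\cap z^{-1}(s_i)$ and
$\K_{2i-1}=|\K|\cap z^{-1}[s_{i-1},s_i]$. The inclusions give the level set
zigzag module
\[
\homo_p(\lev):\quad \homo_p(\K_0)\rightarrow\homo_p(\K_1)\leftarrow
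\homo_p(\K_2)\rightarrow\cdots\leftarrow\homo_p(\K_{2m}).
\]
The index $2i-1$ stands for the value $a_i$, and the index $2i$ for the open
interval $(a_i,a_{i+1})$. A bar thus becomes a real interval, with a closed end
at an odd index and an open end at an even index. A bar $[a_i,a_i]$ is called a
\emph{point bar}. We use the standard fact that $\K_{2i-1}$ deformation retracts
to the level set at $a_i$. Each $\K_j$ therefore has the homology of a planar
polyhedron, and $\homo_2(\lev)=0$.

\subsection{Standard and graph persistence}
The sublevel sets of $z$ on $|\K|$ give the standard persistence module
$\homo_p(\sublev)$. We use two published results. The first holds for every
piecewise linear function on a finite complex.

\begin{theorem}[Carlsson, de Silva, and Morozov~\cite{CSM09}]\label{pyramid}
The barcode of $\homo_p(\sublev)$ consists of a bar $[a,b)$ for each bar $[a,b)$
of $\homo_p(\lev)$, a bar $[a,\infty)$ for each bar $[a,b]$ of $\homo_p(\lev)$,
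and a bar $[b,\infty)$ for each bar $(a,b)$ of $\homo_{p-1}(\lev)$.
\end{theorem}

\begin{theorem}[Dey, Hou, and Parsa~\cite{DHP23}]\label{graph}
Let $\emptyset=G_0\leftrightarrow\cdots\leftrightarrow G_N=\emptyset$ be a
sequence of graphs in which each step adds or deletes one vertex or one edge.
The barcode of its $\homo_0$ module can be computed in $O(N\log N)$ time.
\end{theorem}

\head{Overview and main results.}
Section~\ref{sec:side} defines the side graph and proves the splitting.
Section~\ref{sec:bars} derives the barcodes from it, and Section~\ref{sec:gen}
the generators. Together they prove the two theorems of~\cite{Dey19}.

\begin{theorem}\label{main1}
For a complex $\K$ with $n$ simplices linearly embedded in $\real^3$ and a height
function on it, the barcodes of $\homo_p(\lev)$, $p=0,1,2$, can be computed in
$O(n\log n)$ time. Cycles forming bases of $\homo_p(\K)$, $p=0,1,2$, can be
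computed in $O(n\log n+k)$ time, where $k$ is their total size.
\end{theorem}

\begin{theorem}\label{main2}
For the same input, the barcodes of $\homo_p(\sublev)$, $p=0,1,2$, can be
computed in $O(n\log n)$ time.
\end{theorem}

\section{Side graph}\label{sec:side}
For an open interval $J$, consider the slab $S_J=z^{-1}(J)\subseteq\real^3$. A
simplex is \emph{active} in $J$ if it meets $S_J$. Its relative interior then
meets $S_J$ in a nonempty convex set. The inactive simplices form a subcomplex,
so dropping them from the chains of $\K$ gives a chain complex $C_*(J)$ spanned
by the active simplices. Put
\[
Z(J)=\ker\bigl(\partial:C_2(J)\to C_1(J)\bigr),\qquad
M(J)=Z(J)/\partial C_3(J).
\]
An element of $Z(J)$ is a set of active triangles that covers every active edge
an even number of times.

\head{Sides and wedges.}
A triangle $t$ has two \emph{sides}, $t^+$ and $t^-$. The triangles around an
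edge, if there are any, divide the space near that edge into \emph{wedges}.
Each wedge is bounded by two sides, and each side of these triangles bounds one
wedge at that edge. Tetrahedra play no part in this definition. The
\emph{side graph} $\Gamma(J)$ has a node for each side of an active triangle and
an arc for each wedge at an active edge. The graph $\Gamma^+(J)$ has in addition
an arc $t^+t^-$ for each active triangle $t$.

Let $B(J)=\homo^0(\Gamma(J))$ and $A(J)=\homo^0(\Gamma^+(J))$ be the spaces of
$\Z_2$-valued functions on sides that are constant on the components of these
graphs. For $f\in B(J)$, define a $2$-chain $df$ by
\[
df(t)=f(t^+)+f(t^-).
\]
In the sum of $df(t)$ over the triangles around an active edge, the two sides
of each wedge cancel. So $d$ maps $B(J)$ to $Z(J)$, and by definition its kernel
is $A(J)$.

For $J'\subseteq J$, each of the spaces above has a \emph{restriction} map from
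$J$ to $J'$, which forgets the simplices not active in $J'$. We call a map
\emph{natural} if it commutes with restrictions, as $d$ and $\partial$ do.

\head{Inside and outside.}
Let $X$ be the underlying space of the $2$-skeleton of $\K$, and fix a solid
vertical cylinder $Y$ containing $|\K|$.

\begin{proposition}\label{color}
For each $c\in Z(J)$ there is a unique locally constant function
$w_c:S_J\setminus X\to\Z_2$ that vanishes outside $Y$ and jumps by $c(t)$ across
each active triangle $t$.
\end{proposition}
\begin{proof}
Consider polygonal paths in $S_J$ that avoid the $1$-skeleton, have their
corners outside $X$, and cross triangles transversally. Such a path joins any
two points of $S_J\setminus X$, which gives uniqueness.

We claim that a closed path crosses $c$ an even number of times. Cone it to a
point of $S_J$ in general position. The path becomes a sum of boundaries of flat
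triangles $D$ that miss the vertices of $\K$, are transversal to its edges and
triangles, and lie in $S_J$ by convexity. The triangles of $c$ cut each $D$ in
a graph, whose nodes on $\partial D$ have degree one. Its other nodes are points
where active edges pierce $D$, and these have even degree because $c\in Z(J)$.
Hence the number of nodes on $\partial D$ is even, proving the claim.

Now define $w_c(x)$ as the parity of the number of crossings with $c$ along a
path from $x$ to the connected set $S_J\setminus Y$.
\end{proof}

\begin{proposition}\label{split}
The map $d:B(J)\to Z(J)$ is onto, and there is a natural isomorphism
\[
B(J)\;\cong\;A(J)\oplus C_3(J)\oplus M(J).
\]
\end{proposition}
\begin{proof}
By uniqueness, $w_c$ is linear in $c$ and commutes with restriction. The
interior of an active triangle meets $S_J$ in a connected set, so $w_c$ takes a
single value next to each of its sides. This defines a function $f_c$ on sides.
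At an active edge, the two sides of a wedge are joined through that wedge within
$S_J\setminus X$. Hence $f_c\in B(J)$, and the jump condition says that
$df_c=c$. Thus $c\mapsto f_c$ is a natural right inverse of $d$, which gives
$B(J)\cong A(J)\oplus Z(J)$.

Similarly, $w_c$ takes a single value inside each active tetrahedron. These
values define a natural map $Z(J)\to C_3(J)$. For an active tetrahedron $\tau$,
uniqueness shows that $w_{\partial\tau}$ is the indicator function of $\tau$.
Our map is therefore a left inverse of $\partial:C_3(J)\to Z(J)$, which gives
$Z(J)\cong C_3(J)\oplus M(J)$.
\end{proof}

The functions $w_c$ appear only in proofs. The algorithms never compute them.

\section{Extracting bars}\label{sec:bars}
Put $J_{2i}=(a_i,a_{i+1})$ and $J_{2i-1}=(a_{i-1},a_{i+1})$, so that
$J_0\subseteq J_1\supseteq J_2\subseteq\cdots\supseteq J_{2m}$. A simplex whose
heights range from $a_p$ to $a_q$ is active in $J_j$ exactly when
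$2p-1\le j\le 2q-1$. These are also the indices $j$ for which it meets $\K_j$.
Evaluating $A$, $B$, $C_3$, and $M$ on the intervals $J_j$ gives four zigzag
modules, for which we keep the same letters. Their bars are read as real
intervals in the same way as before.

\begin{proposition}\label{compute}
The barcodes of $M$ and $\homo_0(\lev)$ can be computed in $O(n\log n)$ time.
\end{proposition}
\begin{proof}
Sort the vertices by height and the triangles around each edge by angle. The
sequence $\Gamma(J_0),\dots,\Gamma(J_{2m})$ involves $O(n)$ nodes and arcs, each
of which enters once and leaves once. Subdivide the arcs to avoid parallel
ones, perform the additions and deletions one at a time, and apply
Theorem~\ref{graph}. Restricting the bars to the original positions, and
discarding those that become empty, gives the barcode of
$\homo_0(\Gamma(J_j))_j$ and hence of its dual $B$. The same procedure on
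$\Gamma^+$ gives $\bars(A)$. The module $C_3$ has one bar for each tetrahedron,
namely its range of heights. By Proposition~\ref{split},
\begin{equation}\label{subtract}
\bars(M)=\bars(B)-\bars(A)-\bars(C_3),
\end{equation}
and we compute this difference of multisets by sorting.

The space $\K_j$ is the union of the convex pieces $\sigma\cap\K_j$ of the active
simplices $\sigma$. Two pieces meet exactly when their simplices have a common
active face. So the components of $\K_j$ correspond, compatibly with
inclusions, to those of the graph of face incidences among the simplices active
in $J_j$. The same procedure on these graphs gives the barcode of
$\homo_0(\lev)$.
\end{proof}

To \emph{flip} a bar with distinct ends is to make its open ends closed and its
closed ends open.

\begin{proposition}\label{flip}
Apart from point bars, the bars of $\homo_1(\lev)$ are the flipped bars of $M$.
\end{proposition}
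\begin{proof}
Write $V_j=\homo_1(\K_j)$. For even $j$, the space $\K_j$ has one cell of
dimension $p-1$ for each active $p$-simplex, with the same incidences. Hence
$V_j=M(J_j)$. For odd $j$, the space $\K_j$ is obtained from
$\K_{j-1}\sqcup\K_{j+1}$ by attaching one $p$-cell for each active $p$-simplex.
Hence $M(J_j)=\homo_2(\K_j,\K_{j-1}\sqcup\K_{j+1})$. The connecting homomorphism
of this pair slices a relative cycle at the two levels, so it is the pair of
restriction maps. For odd $j$ we thus have an exact sequence
\[
M(J_j)\longrightarrow V_{j-1}\oplus V_{j+1}\longrightarrow V_j .
\]
Replace each odd $V_j$ by the image of the second map to get a submodule $V'$
of $\homo_1(\lev)$. No arrow leaves an odd index, so $\homo_1(\lev)$ is the
direct sum of $V'$ and point bars.

By exactness, $V'$ arises from $M$ by replacing each odd $M(J_j)$ with the
cokernel of $M(J_j)\to M(J_{j-1})\oplus M(J_{j+1})$. This operation respects
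direct sums, so it suffices to apply it to one interval module. The cokernel at
$j$ is $\Z_2$ if the interval contains both neighbors of $j$, or if it contains
one neighbor and not $j$ itself. In these cases the nonzero neighbors map to it
isomorphically. In all other cases it is zero. So the interval loses an odd
index at each closed end and gains one at each open end.
\end{proof}

\head{Counting the point bars.}
Let $\chi_j$ be the sum of $(-1)^{\dim\sigma}$ over the simplices $\sigma$ active
in $J_j$. For odd $j$, the cells just described show that $\K_j$ has Euler
characteristic $\chi_j-\chi_{j-1}-\chi_{j+1}$. Since $\K_j$ has no homology above
dimension one,
\begin{equation}\label{euler}
\dim\homo_1(\K_j)=\dim\homo_0(\K_j)-\chi_j+\chi_{j-1}+\chi_{j+1}.
\end{equation}
The multiplicity of the point bar at $j$ is this dimension minus the number of
flipped bars containing $j$. Every term here is a signed count of known
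intervals containing a given index. Prefix sums therefore give all the
multiplicities in $O(n)$ time.

\begin{remark}
As an example with nested faces, take a closed hollow box between heights $1$
and $3$. Cut a hole in its floor and fit into it an upright cup with base at
height $0$ and rim at height $2$. Then $B$ has the bars $[0,3]$, $[0,3]$,
$[1,2)$, $(1,2]$, while $A$ has $[0,3]$ and $(1,2]$. Subtracting and flipping
gives $(0,3)$ and $(1,2]$. We never had to determine which region the cup opens
into.
\end{remark}

\section{Generators}\label{sec:gen}
\noindent{\bf Computing $\homo_2$-generators.}
Take $J=\real$, so that $M(J)=\homo_2(\K)$. Identify each component of
$\Gamma(J)$ with its indicator function; the components then form a basis of
$B(J)$. The four inward sides of a tetrahedron $\tau$ form a component, which we
call \emph{filled}, and $d$ sends it to $\partial\tau$. By
Proposition~\ref{split}, $\homo_2(\K)$ is the quotient of $B(J)$ by $A(J)$ and the
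filled components.

The space $A(J)$ is spanned by the components of $\Gamma^+(J)$, each of which is
a sum of components of $\Gamma(J)$. Each such sum includes an unfilled component,
since otherwise a nonempty set of tetrahedra would have zero boundary. Discard
the filled components, and one unfilled component within each component of
$\Gamma^+(J)$. Applying $d$ to the remaining ones gives a basis of $\homo_2(\K)$.
Each side is used at most once, so the basis has total size $O(n)$.

\head{Computing $\homo_1$-generators.}
For an edge $e$, let $e^*$ be the linear form on $2$-chains that takes $c$ to
the coefficient of $e$ in $\partial c$.

\begin{observation}\label{rows}
Suppose that the forms $e^*$, $e\in P$, are a basis of the span of all edge
forms. Let $G$ be the $1$-skeleton of $\K$ with the edges in $P$ deleted. Then
inclusion induces an isomorphism $\homo_1(G)\cong\homo_1(\K)$.
\end{observation}
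\begin{proof}
Send each $1$-boundary to its coefficients on $P$. This map to $\Z_2^P$ is onto
because the forms are independent, and injective because they span. So every
$1$-cycle is homologous to exactly one that avoids $P$.
\end{proof}

Since $\homo_1(\K)$ does not depend on the height function, we may now assume
that the vertices have distinct heights. To arrange this, sort the vertices
lexicographically and use the height $x+\varepsilon y+\varepsilon^2z$, where
each consecutive pair gives an explicit bound on $\varepsilon>0$.

We build $P$ by visiting the vertices from top to bottom. At a vertex $v$, put
$J=(z(v),\infty)$. We have already chosen a basis among the forms of the edges
active in $J$, and must extend it using the \emph{down edges}, those with upper
endpoint $v$. Let $W$ be the space of $2$-chains of $\K$ whose restriction to $J$
lies in $Z(J)$. A form is a combination of the forms of active edges exactly
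when it vanishes on $W$. So our task is to choose a basis among the forms of
the down edges, regarded as forms on $W$.

Call a triangle \emph{hanging} if $v$ is its highest vertex and \emph{middle} if
$v$ is its middle vertex. A hanging triangle contains two down edges, a middle
triangle contains one, and the other triangles contain none. Group the down
edges into \emph{blocks}, the classes of the equivalence relation generated by
sharing a hanging triangle. Assign each middle triangle to the block of its
down edge. For a block $L$, put $\rho_L=\sum_{e\in L}e^*$. The hanging triangles
cancel in this sum, so $\rho_L(c)$ is the sum of $c(t)$ over the middle triangles
$t$ of $L$. Given an order of the blocks, call $L$ \emph{redundant} if, on $W$,
the form $\rho_L$ is a combination of the forms $\rho_{L'}$ of earlier blocks.

\begin{proposition}\label{blocks}
Omit one edge from each redundant block. On $W$, the forms of the remaining down
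edges are a basis of the span of the forms of all down edges.
\end{proposition}
\begin{proof}
Suppose that a combination of the remaining forms vanishes on $W$. Each hanging
triangle is inactive, so it belongs to $W$. Evaluating on these triangles shows
that the coefficients are constant on blocks, and hence zero on redundant
blocks. The combination is thus a relation among the forms $\rho_L$ of
nonredundant blocks. These are independent, so it is trivial.

The span of the remaining forms contains $\rho_L$ for every nonredundant block,
and hence for every block. It therefore contains the omitted forms as well.
\end{proof}

\head{Detecting redundant blocks.}
Number the middle triangles $t_1,\dots,t_r$ in the counterclockwise order in
which they cross a small horizontal circle around $v$. Name their sides so that
$t_j^+$ faces counterclockwise. Form a graph $N$ whose nodes are the components
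of $\Gamma(J)$ containing these sides, and refer to a node by any side in it.
Initially $N$ has the arcs $t_j^+t_{j+1}^-$, with indices modulo $r$.

A block without middle triangles has $\rho_L=0$ and is redundant; put these
blocks first. For any other block $L$, let $p$ and $q$ be the least and greatest
indices of its middle triangles. Take these blocks in order of increasing $q$.
For each one, test whether $t_p^-$ and $t_q^+$ are connected in $N$, and then add
the arc $t_p^-t_q^+$ to $N$.

\begin{proposition}\label{test}
The block $L$ is redundant if and only if the test finds $t_p^-$ and $t_q^+$
connected.
\end{proposition}
\begin{proof}
Let $F$ consist of the functions $f\in B(J)$ with $f(t_j^+)=f(t_{j+1}^-)$ for all
$j$. If we raise the small circle slightly, it lies in $S_J$ and meets $X$ only
where it crosses the middle triangles. So the function $f_c$ from the proof of
Proposition~\ref{split} lies in $F$ for every $c\in Z(J)$, and $d(F)=Z(J)$. The
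forms $\rho_L$ involve only active triangles. They therefore satisfy the same
linear relations on $W$ as the forms $\rho_L\circ d$ do on $F$.

For $f\in F$, the following sum telescopes:
\begin{equation}\label{telescope}
\varphi_L(f):=\sum_{j=p}^{q}df(t_j)=f(t_p^-)+f(t_q^+).
\end{equation}
The closed lower half of a small sphere around $v$ is a disk. It meets $X$ in a
graph with one component for each block, and this graph reaches the boundary
circle once for each middle triangle. Disjoint paths in a disk cannot have
alternating ends on its boundary. So any other block with an index between $p$
and $q$ has all its indices between $p$ and $q$, and in particular precedes $L$.
It follows that $\varphi_L$ is $\rho_L\circ d$ plus a sum of forms
$\rho_{L'}\circ d$ of earlier blocks. Consequently, $L$ is redundant exactly when
$\varphi_L$ is a combination of the earlier forms $\varphi_{L'}$.

By~\eqref{telescope}, the earlier forms vanish together precisely on those
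$f\in B(J)$ that are constant on each component of the current graph $N$. The
form $\varphi_L$ vanishes on all such $f$ exactly when $t_p^-$ and $t_q^+$ lie in
the same component.
\end{proof}

As $v$ descends, $\Gamma(J)$ only gains nodes and arcs, so one union-find
structure maintains its components. A temporary one handles $N$, which has size
$O(r)$. Each edge is a down edge at one vertex, and each triangle is hanging at
one vertex and middle at one vertex. The whole sweep, including the angular
sorting, thus takes $O(n\log n)$ time. The omitted edges are the edges of the
graph $G$ in Observation~\ref{rows}.

\vspace{0.1in}\noindent
{\it Proof of Theorem~\ref{main1}}:
Proposition~\ref{compute} gives the barcode of $\homo_0(\lev)$. Together with
Proposition~\ref{flip} and~\eqref{euler}, it gives that of $\homo_1(\lev)$. The
barcode of $\homo_2(\lev)$ is empty. All of this takes $O(n\log n)$ time.

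One vertex from each component of $\K$ gives a basis of $\homo_0(\K)$, and a basis
of $\homo_2(\K)$ was found above in $O(n\log n)$ time. For $\homo_1(\K)$, compute
$G$ by Propositions~\ref{blocks} and~\ref{test}, and take a rooted spanning
forest of $G$ with the depth of every vertex recorded. By
Observation~\ref{rows}, its fundamental cycles form a basis. To list the cycle of
an edge outside the forest, walk up from its endpoints to their nearest common
ancestor, always moving the deeper one. This takes time proportional to the
length of the cycle, for a total of $O(n\log n+k)$. \qed

\vspace{0.1in}\noindent
{\it Proof of Theorem~\ref{main2}}:
Compute the level set barcodes by Theorem~\ref{main1}, and convert each bar by
Theorem~\ref{pyramid}. \qed

\section{Discussions}
The proof gives a little more than the theorems state. The generators of
$\homo_1(\K)$ are simple cycles in the $1$-skeleton. They are all encoded by the
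subgraph $G$, which is found in $O(n\log n)$ time however large $k$ may be. The
computation of the generators also makes no use of the barcodes or of
Theorem~\ref{graph}.

The splitting rests on the convexity of the slabs. For a general function, a
closed path in the preimage of an interval need not bound there, and the parity
argument of Proposition~\ref{color} can fail. The questions in~\cite{Dey19} about
general functions and about cohomology generators are not settled here. It
would be interesting to know whether the cohomology basis dual to the
fundamental cycles of $G$ can be recovered efficiently from the same sweep.

\end{document}
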